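# The invariants of a genus one curve in every degree and over every base

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $n\ge3$ we construct polynomials $a_1,a_2,a_3,a_4,a_6$, with integer coefficients, in the coefficients of a genus one model of degree $n$. Over any ring they give a Weierstrass equation for $\mathrm{Pic}^0$ of the curve defined by the model, even when its fibres are singular, reducible or non-reduced. We determine the ring of invariants over $\mathbb Z$ and in every characteristic, and we show that the discriminant detects smoothness.

## 1. Introduction

### 1.1 Previous results

For genus one models of degree $n\le5$, Fisher [F1, Theorem 4.4] constructed invariants $c_4,c_6,\Delta$ with three properties:

1. $c_4$ and $c_6$ generate the ring of invariants in characteristic $\ne2,3$. (Characteristics 2 and 3 are treated in [F1, §10].)
2. A model defines a smooth genus one curve if and only if $\Delta\neq0$.
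3. In characteristic $\ne2,3$ the Jacobian is $y^2=x^3-27c_4x-54c_6$.

The best extensions known to me go in two separate directions.

*All characteristics, degree at most 5.* Artin, Rodriguez-Villegas and Tate [ARVT] gave an integral Weierstrass equation for $\mathrm{Pic}^0$ of any flat family of plane cubics. They also characterised Weierstrass group spaces over sufficiently nice bases. Integral formulae for the Jacobian of a smooth model are given by Cremona, Fisher and Stoll [CFS] for $n\le4$, and by Fisher [F2] for $n=5$.

*All degrees, characteristic zero.* Fisher [F3] gave a formula for the Jacobian of a smooth genus one normal curve of any degree. It requires characteristic zero, or characteristic not too small compared with $n$: the formulae for $c_4$ and $c_6$ have denominators $2^4n\binom{n+3}5$ and $2^6n\binom{n+5}7$. Radičević [R] defined models of degree $n$ as complexes, and proved the formula in (3) for these models when $n$ is odd.

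We extend (1), (2) and (3) to every degree with no restriction on the characteristic. We also extend (3) to singular curves over an arbitrary base.

### 1.2 Results

A *genus one family* is a proper, flat, finitely presented morphism $C\to S$ whose geometric fibres are Gorenstein, of pure dimension one, with $h^0(\mathcal O)=1$ and trivial dualising sheaf. The fibres need not be reduced or irreducible.

**Theorem A.** *For every genus one family $C\to S$ there are a canonical Weierstrass curve $W\to S$ and a canonical group isomorphism $\mathrm{Pic}^0_{C/S}\cong W^{\rm sm}$ onto its smooth locus. Both commute with base change. A fibre of $W$ is smooth if and only if the corresponding fibre of $C$ is smooth.*

There is no hypothesis on $S$, and no fibre is assumed to be smooth or smoothable.

Let $n\ge3$ and $R[x]=R[x_1,\dots,x_n]$. Following [F1, §5.2] and [R], a *model of degree $n$* over a ring $R$ is a complex of graded free modules with given bases,
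$$F:\quad 0\to R[x](-n)\xrightarrow{\phi_{n-2}}R[x](2-n)^{n_{n-3}}\to\cdots\xrightarrow{\phi_2}R[x](-2)^{n_1}\xrightarrow{\phi_1}R[x],$$
where $n_i=n\binom{n-2}{i}-\binom n{i+1}$. For $n=3$ this is a ternary cubic. Put $A=\operatorname{coker}\phi_1$ and $C_F=\operatorname{Proj}A$.

We call $F$ *nondegenerate* if $F\otimes k$ is exact in positive degrees for every residue field $k$ of $R$. We call it *smooth* if moreover $C_F$ is smooth over $R$. The minimal free resolution of any genus one normal curve of degree $n$ is a smooth model.

**Theorem B.** *For each $n\ge3$, the construction of §3 gives polynomials $a_1,a_2,a_3,a_4,a_6$ with integer coefficients in the coefficients of $F$, with $a_i$ homogeneous of degree $i$ in each $\phi_j$. For every nondegenerate model $F$ over any ring $R$, the group $\mathrm{Pic}^0_{C_F/R}$ is the smooth locus of*
$$Y^2+a_1(F)XY+a_3(F)Y=X^3+a_2(F)X^2+a_4(F)X+a_6(F).\tag{1.1}$$

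Write $a(F)=(a_1(F),\dots,a_6(F))$, and define $b_2,c_4,c_6,\Delta$ from the $a_i$ by the usual formulae.

Let $\mathcal X_n$ be the reduced closure of the locus of smooth models in the affine space over $\mathbb Z$ of all tuples $(\phi_j)$. The group
$$G_n=\mathrm{SL}_n\times\mathrm{GL}_{n_1}\times\dots\times\mathrm{GL}_{n_{n-3}}$$
acts by changing the variables and the bases of the intermediate modules.

**Theorem C.** *Let $n\ge3$, and let $K$ be an algebraically closed field.*

1. $\mathbb Z[\mathcal X_n]^{G_n}=\mathbb Z[c_4,c_6,\Delta]/(c_4^3-c_6^2-1728\Delta)$.
2. *The invariant polynomial functions on $\mathcal X_n(K)$ form the polynomial ring $K[a_1,\Delta]$ in characteristic 2, $K[b_2,\Delta]$ in characteristic 3, and $K[c_4,c_6]$ otherwise.*
3. *A model $F\in\mathcal X_n(K)$, not assumed nondegenerate, is smooth if and only if $\Delta(F)\ne0$.*

The next statement follows at once. It extends to every degree the non-negativity of the level of an integral model, used for $n\le5$ in [CFS, F2].

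**Corollary D.** *Let $F$ be a model over a discrete valuation ring, with smooth generic fibre. Then (1.1) is an integral equation for the Jacobian, so $v(\Delta(F))-v(\Delta_{\min})\in12\,\mathbb Z_{\ge0}$. The reduction of $F$ is smooth if and only if $v(\Delta(F))=0$.*

### 1.3 Method and credit

We construct Szegő kernels at arbitrary points of $C$, smooth or not. Their cyclic products are Weierstrass coordinates on $\mathrm{Pic}^0$. We then obtain Weierstrass coordinates as traces of $n\times n$ matrices. Quadratic relations among these matrices determine their Laurent expansions without any division.

Identity (2.3) is a form of Fay's trisecant identity [Fa]. The matrices of §4 are triple Massey products. Their use is inspired by Polishchuk's work on the associative Yang–Baxter equation [P1] and on the filtered algebras attached to pairs of spherical objects [P2]. Related algebras for $n\le4$, due to Haile–Han, Kuo and Fisher, are described in [F4]. The tensor $\Omega$ of §3 is a divided-difference variant of the one in [F1, §5.4] and [R]. Restriction to a Weierstrass family, in §5, is the method of [F1].

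All constructions commute with base change, so by the usual limit argument we may assume that bases are Noetherian. We use repeatedly that a fibrewise dense open subspace of a smooth $S$-space is schematically dense [EGA, 11.10.10].

## 2. Proof of Theorem A

### 2.1 The Picard space

Let $\pi:C\to S$ be a genus one family. By cohomology and base change, $\pi_*\mathcal O=\mathcal O$ universally, $R^1\pi_*\mathcal O$ is invertible, and $\omega_{C/S}$ is pulled back from $S$. Hence $\mathrm{Pic}_{C/S}$ is a smooth algebraic space with Lie algebra $R^1\pi_*\mathcal O$ [BLR, §§8.3–8.4]. Let $J=\mathrm{Pic}^0_{C/S}$, and let $J^\circ$ be the complement of its zero section.

We work fppf-locally. So we may assume that $S=\operatorname{Spec}R$, that $\omega_{C/S}$ is trivial, that $H^1(\mathcal O_C)=R\varepsilon$, and that $C$ has as many pairwise disjoint sections as we need. The sections need not lie in the smooth locus, which may be empty.

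**Lemma 2.1.**

(a) *If $D$ is a proper closed subscheme of a geometric fibre, then $H^1(\mathcal O_D)=0$.*

(b) *A line bundle $P$ representing a point of $J^\circ$ has $H^0(P)=H^1(P)=0$.*

(c) *The zero section of $J$ is a Cartier divisor. Near it, the cohomology of the universal bundle is locally computed by a complex $\mathcal O\xrightarrow{t}\mathcal O$, where $t$ is an equation for the zero section.*

*Proof.* In (a) and (b) we may work over an algebraically closed field.

(a) The dual of $H^1(\mathcal O_D)$ is $\mathrm{Hom}(\mathcal O_D,\mathcal O_C)$. This consists of the constants killed by the nonzero ideal of $D$, so it vanishes.

(b) Since $\chi(P)=0$, it suffices to exclude a nonzero section. Its image would be a subsheaf $\mathcal O_D\subset P$. If $D=C$, comparing Euler characteristics shows that $P$ is trivial. If $D\ne C$, then $\mathrm{Pic}^0(D)=0$ by (a), so $P|_D$ is trivial. Then $\mathrm{Hom}(\mathcal O_D,P)=H^1(P^{-1}|_D)^*=0$, a contradiction.

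(c) Near a point where $P$ is trivial, its cohomology is computed by a complex $\mathcal O\xrightarrow t\mathcal O$. On $\{t=0\}$ the generator of the kernel trivialises $P$ near that point. Conversely, $t$ vanishes after any base change that trivialises $P$. So $t$ cuts out the zero section. That section is Cartier because $J$ is smooth of relative dimension one. ∎

### 2.2 Szegő kernels

Let $q$ be a section of $C$. By Grothendieck duality, $\mathrm{Hom}(\mathcal O_q,\mathcal O_C)=0$. Also the map $\mathrm{Ext}^1(\mathcal O_q,\mathcal O_C)\to H^1(\mathcal O_C)$ is an isomorphism, being the transpose of $H^0(\mathcal O_C)\to H^0(\mathcal O_q)$. So there is a unique extension
$$0\to\mathcal O_C\to\mathcal E_q\xrightarrow{\ \mathrm{res}_q\ }\mathcal O_q\to0\tag{2.1}$$
whose connecting map sends $1$ to $\varepsilon$. The sheaf $\mathcal E_q$ is $R$-flat, commutes with base change, and equals $\mathcal O_C$ away from $q$. We regard its sections as functions with a simple pole at $q$.

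For a relative effective Cartier divisor $Z$, let $\mathrm{Res}_Z:H^0(\mathcal O(Z)/\mathcal O)\to R\varepsilon\cong R$ be the connecting map. Suppose $q_1,\dots,q_m,Z$ are pairwise disjoint. The quotient of $\mathcal E_{q_1}\otimes\dots\otimes\mathcal E_{q_m}(Z)$ by $\mathcal O_C$ is then the direct sum of the individual quotients. The long exact sequence gives the **residue theorem**: a collection of polar parts comes from a global section if and only if its residues sum to zero, and that section is unique up to a constant.

Let $P\in J^\circ$, and write $P_q=q^*P$. By Lemma 2.1(b), $H^0(P\otimes\mathcal E_q)\otimes P_q^{-1}$ has a unique element of residue $1$. We write it as $z\mapsto P_{zq}$. For a section $p$ disjoint from $q$, it has a value
$$P_{pq}\in P_p\otimes P_q^{-1}.$$

**Lemma 2.2.** *As $P$ varies in $J$, the section $P_{pq}$ has a simple pole along the zero section, with unit leading coefficient.*

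*Proof.* By Lemma 2.1(c), near the zero section we have $H^0(P)=0$ and $H^1(P)=\mathcal O/t$. The connecting map $P_q\to H^1(P)$ is an isomorphism modulo $t$. Hence $H^1(P\otimes\mathcal E_q)=0$, and $H^0(P\otimes\mathcal E_q)$ commutes with base change and is generated by $tP_{zq}$. At $t=0$ this section generates $H^0(\mathcal E_q)=R$, so it is a unit constant. ∎

Let $p,q,r$ be pairwise disjoint. Let $P,Q,N\in J^\circ$, with a trivialisation of $P\otimes Q\otimes N$. The residue theorem, applied to $P_{zp}(P^{-1})_{zq}$ and to $P_{zp}Q_{zq}N_{zr}$, gives
$$(P^{-1})_{pq}=-P_{qp},\tag{2.2}$$
$$Q_{pq}N_{pr}+P_{qp}N_{qr}+P_{rp}Q_{rq}=0.\tag{2.3}$$
Define functions on $J^\circ$ by
$$X_{pq}(P)=P_{pq}P_{qp},\qquad Y_{pqr}(P)=P_{pq}P_{qr}P_{rp}.$$
They have poles of orders 2 and 3 along the zero section, with unit leading coefficients.

Eliminating $N_{qr}$ between (2.3) and the same identity with $p,q$ exchanged gives
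$$\big(X_{pq}(P)-X_{pq}(Q)\big)N_{pr}=P_{rp}Q_{rq}Q_{qp}-Q_{rp}P_{rq}P_{qp}.\tag{2.4}$$

**Lemma 2.3.** *Up to an additive constant in $R$, the function $X=X_{pq}$ is independent of the pair $(p,q)$. Modulo $R+RX$, the function $Y=Y_{pqr}$ is independent of the ordered triple $(p,q,r)$.*

*Proof.* In (2.4), exchange $p$ and $r$ and replace $P,Q,N$ by their inverses. By (2.2), the result is (2.4) with $X_{qr}$ in place of $X_{pq}$. By Lemma 2.2, $N_{pr}$ is invertible on a fibrewise dense open subspace of $J^\circ\times J^\circ$. Hence
$$(X_{pq}-X_{qr})(P)=(X_{pq}-X_{qr})(Q)$$
on $J^\circ\times J^\circ$. Descent along $J^\circ\to S$ gives $X_{pq}-X_{qr}\in R$.

Next choose $\zeta\in H^0(\mathcal E_p\otimes\mathcal E_q)$ with residues $1$ at $p$ and $-1$ at $q$. By (2.2), the function $z\mapsto P_{qz}P_{zp}$ has residues $P_{qp}$ and $-P_{qp}$ at these points. So $P_{qz}P_{zp}-P_{qp}\zeta(z)$ is independent of $z$. For a fourth section $s$ this gives
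$$Y_{pqr}-Y_{pqs}=(\zeta(r)-\zeta(s))X_{pq}.$$

Since $X_{pq}$ and $Y_{pqr}$ are cyclically symmetric, we may therefore replace any one of the sections. To compare two pairs or two triples, pass fppf-locally through a third that is disjoint from both. ∎

### 2.3 The Weierstrass curve

By Lemma 2.3, the modules of functions
$$\mathcal R_2=R\oplus RX,\qquad\mathcal R_3=R\oplus RX\oplus RY$$
are independent of the sections. Changing $\varepsilon$ multiplies $X$ and $Y$ by units. So these modules descend to the original base, and they commute with base change.

By definition, $Y_{pqr}Y_{rqp}=X_{pq}X_{qr}X_{rp}$. By Lemma 2.3 this identity reads
$$Y(Y+aX+b)=X(X+c)(X+d),\qquad a,b,c,d\in R,\tag{2.5}$$
which is a Weierstrass equation.

Call $(X',Y')$ *Weierstrass coordinates* if $1,X'$ is a basis of $\mathcal R_2$, if $1,X',Y'$ is a basis of $\mathcal R_3$, and if $Y'^2-X'^3$ has a pole of order at most 5. Any two such pairs differ by a standard substitution. By pole orders, each pair satisfies a unique Weierstrass equation. The cubics (2.5) therefore glue to a canonical Weierstrass curve $W/S$. The map $\iota=(X:Y:1)$ extends to a morphism $J\to W$, and $\iota^{-1}(0)=0$ scheme-theoretically.

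*The group law.* By (2.2), we have $X(P^{-1})=X(P)$ and $Y(P^{-1})=-Y(P)-aX(P)-b$. So $\iota$ commutes with negation.

Put $P'=P_{rp}$ and $P''=P_{rq}P_{qp}$, and similarly for $Q$ and $N$. Multiplying (2.4) by $N''$ gives
$$\big(X(P)-X(Q)\big)Y_{rqp}(N)=N''(P'Q''-Q'P'').$$
The sum of the right side over the cyclic permutations of $P,Q,N$ is zero. Hence $\iota(P),\iota(Q),\iota(N)$ are collinear. It follows that
$$\iota(P\otimes Q)=\iota(P)+\iota(Q)\tag{2.6}$$
on the fibrewise dense open subspace where these three points are smooth and have distinct $X$-coordinates.

On a geometric fibre, fix $P_0$ and take $Q$ general. The map $P\mapsto\iota(P\otimes Q)-\iota(Q)$ is regular at $P_0$, takes values in $W^{\rm sm}$, and agrees generically with $\iota$. So $\iota(J)\subset W^{\rm sm}$. By schematic density, (2.6) now holds everywhere.

Thus $\iota:J\to W^{\rm sm}$ is a homomorphism with trivial kernel between smooth groups with connected one-dimensional fibres. It is an isomorphism on fibres, and hence an isomorphism.

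*Smoothness.* Work over an algebraically closed field. If $C$ is smooth then $J$ is proper, so $W$ is smooth. Conversely, suppose $J$ is an elliptic curve. The map from $J$ to the Jacobian of the normalisation of $C_{\rm red}$ has affine kernel [BLR, §9.2]. So some reduced irreducible component $D$ has positive geometric genus. By Lemma 2.1(a), $D=C$. Thus $C$ is integral, with geometric and arithmetic genus one, and so is smooth. This proves Theorem A. ∎

## 3. The formula

Let $V=\bigoplus Rx_i$. We identify $h\otimes\xi\in V\otimes V^*$ with the operator $v\mapsto\xi(v)h$. The matrix units are $E_{ij}=x_i\otimes x_j^*$.

### 3.1 A linear system over $\mathbb Z$

A *relation* is a tensor $w=\sum M\otimes N\in\mathfrak{sl}_n(\mathbb Z)^{\otimes2}$ with $\sum MN=0$. Let $\Lambda$ be an abelian group. For an additive map $r:\mathfrak{sl}_n(\mathbb Z)\to\mathrm{Mat}_n(\Lambda)$ put
$$\partial r(w)=\sum\big(M\,r(N)+r(M)N\big).$$
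Let $\mathcal W$ be the following finite set of relations:

* $E_{ij}\otimes E_{kl}$, for $i\ne j$, $j\ne k$, $k\ne l$;
* $H\otimes E_{ik}-H_{ii}E_{ij}\otimes E_{jk}$ and $E_{ik}\otimes H-H_{kk}E_{ij}\otimes E_{jk}$, for $i,j,k$ distinct and $H$ in a basis of the traceless diagonal matrices.

Call $r$ *normalised* if the following $n^2$ entries vanish, with indices read modulo $n$:
$$r(E_{k,k+1})_{j,k+1}\ \ (j\ne k),\qquad r(E_{1j})_{1j}\ \ (j\neq1),\qquad r(E_{23})_{23}.\tag{3.1}$$
For $r(M)=[\Gamma,M]+cM$ these entries are $\Gamma_{jk}$, $\Gamma_{11}-\Gamma_{jj}+c$ and $\Gamma_{22}-\Gamma_{33}+c$. These can be prescribed arbitrarily. So any $r$ can be normalised by adding a map of this form.

**Lemma 3.1.** *If $r$ is normalised and $\partial r(w)$ is a scalar matrix for every $w\in\mathcal W$, then $r=0$.*

*Proof.* For $w=E_{ij}\otimes E_{kl}$, the matrix $\partial r(w)$ vanishes outside row $i$ and column $l$. It is scalar and $n\ge3$, so it is zero. Its $i$th row gives
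$$r(E_{kl})_{jm}=0\quad(m\ne l),\qquad r(E_{kl})_{jl}+r(E_{ij})_{ik}=0.$$
Taking $l=k+1$ and using (3.1) shows that $r(E_{ij})_{ik}=0$ for $k\ne j$. It follows that $r(E_{kl})_{jl}=0$ for all $l\neq k$ and $j\ne k$. Hence $r(E_{ij})=c_{ij}E_{ij}$ for some $c_{ij}\in\Lambda$.

Put $d_{ijk}=c_{ij}+c_{jk}-c_{ik}$. For the other two types of relation, $\partial r(w)$ equals
$$(r(H)-H_{ii}d_{ijk})E_{ik}\qquad\text{and}\qquad E_{ik}(r(H)-H_{kk}d_{ijk}).$$
These scalar matrices are supported in one column or one row, so they vanish. Thus $r(H)$ is diagonal, with $r(H)_{ii}=H_{ii}d_{ijk}$ and $r(H)_{kk}=H_{kk}d_{ijk}$.

So $d_{ijk}$ depends only on $i$, and also only on $k$. Since $n\ge3$, all the $d_{ijk}$ equal $d_{123}$, which is zero by (3.1). Hence $r(H)=0$. Finally, $d_{1jk}=0$ gives $c_{jk}=0$ for $j,k\ne1$, and $d_{j1k}=0$ gives $c_{j1}=0$. ∎

Consider the $\mathbb Z$-linear map sending $r$ to the entries (3.1) and to the matrices $\partial r(w)$ modulo scalars, for $w\in\mathcal W$. It is a map of finitely generated free abelian groups, and by Lemma 3.1 it is injective modulo every prime. It therefore has a left inverse $\Psi$ **over $\mathbb Z$**. The elimination in the proof provides one. We fix $\Psi$; it depends only on $n$.

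### 3.2 Definition of the $a_i$

**Step 1.** Take new variables $y_1,\dots,y_n$ and put $z_i=x_i-y_i$. On $R[x,y]\otimes\bigwedge(e_1,\dots,e_n)$ let $d$ be the Koszul differential, with $de_i=z_i$.

Define an $R[y]$-linear map $\sigma$ as follows. Put $\sigma(1)=0$. For any other monomial $z^me_I$, let $i$ be the least index occurring in $z^m$ or in $I$, and put
$$\sigma(z^me_I)=\begin{cases}(z^m/z_i)\,e_i\wedge e_I&\text{if } i\notin I,\\0&\text{if } i\in I.\end{cases}$$
Then $d\sigma+\sigma d$ is the identity in positive exterior degree, and sends $f(x,y)$ to $f(x,y)-f(y,y)$ in exterior degree zero.

Working modulo $(y_1,\dots,y_n)^2$, put
$$\Omega=\sigma\phi_1(x)\,\sigma\phi_2(x)\cdots\sigma\phi_{n-2}(x)\,(1).$$
This has exterior degree $n-2$ and degree 2 in $(x,y)$. Define quadrics $\alpha_{ij}$ and scalars $B_{ij}^{kl}$ by
$$e_i\wedge e_j\wedge\Omega=\Big(\alpha_{ij}(x)+\sum_{k,l}B_{ij}^{kl}\,y_kx_l\Big)e_1\wedge\dots\wedge e_n.$$

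**Step 2.** Define a linear map $\beta$ on matrices by $\beta(E_{ik})_{lj}=B_{ij}^{kl}$. Put $\Theta_{ij}^{kl}=B_{ij}^{kl}-B_{ij}^{lk}$. Define a matrix $T$ by
$$T_{ji}=\Theta_{ki}^{kj}\ \ (i\ne j),\qquad T_{11}=0,\qquad T_{ii}=\Theta_{ki}^{ki}-\Theta_{k1}^{k1}\ \ (i\ne1).\tag{3.2}$$
Here $k$ is the least index outside $\{i,j\}$, respectively outside $\{1,i\}$, and there is no summation. For $M\in\mathfrak{sl}_n$ put
$$r_0(M)=M,\qquad r_1(M)=\beta(M)+MT.$$

**Step 3.** For $k=2,\dots,6$, define $r_k$ by applying $\Psi$ to the following linear system: $r_k$ is normalised, and for each $w=\sum M\otimes N\in\mathcal W$,
$$\partial r_k(w)\equiv r_{k-1}\big(\partial r_1(w)\big)-\sum_{j=1}^{k-1}\sum r_j(M)\,r_{k-j}(N)\pmod{\text{scalars}}.\tag{3.3}$$
To make the right side defined for arbitrary input, extend each $r_j$ linearly to all matrices by $r_j(E_{11})=0$.

**Step 4.** Put $\hat\rho(M)=\sum_{k=0}^6r_k(M)t^{k-1}$ and
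$$\hat X=\operatorname{tr}\hat\rho(E_{12})\hat\rho(E_{21})=t^{-2}+\cdots,\qquad \hat Y=\operatorname{tr}\hat\rho(E_{12})\hat\rho(E_{23})\hat\rho(E_{31})=t^{-3}+\cdots.$$
Define $a_1,a_2,a_3,a_4,a_6$ successively by requiring the coefficients of $t^{-5},t^{-4},t^{-3},t^{-2},t^0$ to vanish in
$$\hat Y^2+a_1\hat X\hat Y+a_3\hat Y-\hat X^3-a_2\hat X^2-a_4\hat X-a_6.$$

No step involves division. The tensor $B$ is multilinear in the $\phi_j$, and $r_k$ and $a_k$ are homogeneous of degree $k$ in $B$. This gives the first assertion of Theorem B.

**Example.** For the cubic $x_1x_2x_3$ we get $\Omega=x_2x_3e_1+y_1x_3e_2$ and $T=E_{22}$. The map $r_1$ fixes $E_{12},E_{31},E_{32}$ and kills $E_{21},E_{13},E_{23}$. It sends $\mathrm{diag}(h_1,h_2,h_3)$ to $\mathrm{diag}(0,h_2,-h_1)$. All higher $r_k$ vanish. With $s=1/t$ we find $\hat X=s(s+1)$ and $\hat Y=s(s+1)^2$. The result is the nodal cubic $Y^2-XY=X^3$.

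## 4. Proof of Theorem B

### 4.1 The curve and two cochains

Let $F$ be nondegenerate, and put $C=C_F$ and $L=\mathcal O_C(1)$. Fibrewise exactness implies that $A$ is $R$-flat.

Over a field, $A$ has Hilbert series $(1+(n-2)t+t^2)/(1-t)^2$ and projective dimension $n-2$. So it is Cohen–Macaulay of dimension 2. The last term of $F$ shows that it is Gorenstein with canonical module $A$. Hence $A_d=H^0(L^d)$ for all $d$, the dualising sheaf of $C$ is trivial, and $H^1(L)=0$. Over $R$ it follows that $C$ is a genus one family and that $H^0(L)=V$.

For a line bundle $\mathcal N$, consider the complex of sheaves
$$\mathcal K^j(\mathcal N)={\textstyle\bigwedge^j}V^*\otimes\mathcal N\otimes L^j,\qquad\delta=\Big(\sum x_i^*\otimes x_i\Big)\wedge-.$$
We regard its sections as alternating forms on $V$. It is exact because $V$ generates $L$. So its complex of global sections is exact in degrees 0 and 1, and
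$$H^2\big(\Gamma\mathcal K(\mathcal N)\big)=\ker\big(H^1(\mathcal N)\to V^*\otimes H^1(\mathcal N\otimes L)\big).\tag{4.1}$$

Define $\alpha\in\Gamma\mathcal K^2(\mathcal O)$ by $\alpha(x_i,x_j)=\alpha_{ij}$. For $\xi\in V^*$, define $\beta_\xi\in\Gamma\mathcal K^2(L^{-1})$ by $\beta_\xi(h,v)=\beta(h\otimes\xi)v$.

**Lemma 4.1.** *We have*
$$\delta\alpha=0,\qquad\delta\beta_\xi=\xi\wedge\alpha,\tag{4.2}$$
*and the class $\varepsilon=\varepsilon_F$ of $\alpha$ under (4.1) generates $H^1(\mathcal O_C)$. Over a field, $\varepsilon_F\otimes(x_1\wedge\dots\wedge x_n)$ is the image of the basis of the last module of $F$ under a canonical isomorphism $\mathrm{Tor}_{n-2}^{R[x]}(A,R)_n\cong H^1(\mathcal O_C)\otimes\bigwedge^nV$.*

*Proof.* Put $\omega_{n-2}=1$ and $\omega_{j-1}=\sigma\phi_j(x)\omega_j$, so that $\omega_0=\Omega$. We claim that $d\omega_{j-1}=\phi_j\omega_j$. For $j=n-2$ this holds because $\phi_{n-2}(y)\equiv0$ modulo $(y)^2$. For smaller $j$ it follows inductively from $d(\phi_j\omega_j)=\phi_j\phi_{j+1}\omega_{j+1}=0$.

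Thus $d\Omega$ vanishes over $A[y]/(y)^2$. Write $e_i\wedge e_j\wedge\Omega=\Omega_{ij}\,e_1\wedge\dots\wedge e_n$. Applying $d$ to $e_i\wedge e_j\wedge e_k\wedge\Omega=0$ gives
$$z_i\Omega_{jk}-z_j\Omega_{ik}+z_k\Omega_{ij}=0\quad\text{in }A[y]/(y)^2.$$
The terms of degrees 0 and 1 in $y$ are the identities (4.2).

The remaining claims may be checked over a field. At $y=0$, the $\omega_j$ form the zig-zag that compares the computations of $\mathrm{Tor}_{n-2}(A,R)$ by $F$ and by the Koszul complex. The degree $n$ strand of the Koszul complex of $A$ is $\Gamma\mathcal K(\mathcal O)\otimes\bigwedge^nV$, up to signs. Now apply (4.1) and $H^1(L)=0$. ∎

### 4.2 Operators on $H^0(L\otimes P)$

For every $P\in J$ we have $H^1(L\otimes P)=0$. Indeed, for nontrivial $P$ on a geometric fibre, a general linear form gives a surjection $0=H^1(P)\to H^1(L\otimes P)$. So $\mathcal V_P=H^0(L\otimes P)$ is locally free of rank $n$ and commutes with base change.

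Let $P\in J^\circ$ and $v\in\mathcal V_P$. By (4.1) and (4.2) we can solve successively
$$\delta\eta=\alpha v,\qquad\delta\theta_\xi=-\beta_\xi v-\xi\wedge\eta,\tag{4.3}$$
with $\eta\in\Gamma\mathcal K^1(L\otimes P)$ and $\theta_\xi\in\Gamma\mathcal K^1(P)=\mathrm{Hom}(V,\mathcal V_P)$. Given $\eta$, the solution $\theta_\xi$ is unique because $H^0(P)=0$. Replacing $\eta$ by $\eta+\delta v'$ adds $\xi\otimes v'$ to $\theta_\xi$. Hence, for traceless $M=\sum h\otimes\xi$, the formula
$$\rho(M)v=\sum\theta_\xi(h)$$
defines an endomorphism of $\mathcal V_P$ that is independent of choices. We obtain functions on $J^\circ$:
$$X=\operatorname{tr}\rho(E_{12})\rho(E_{21}),\qquad Y=\operatorname{tr}\rho(E_{12})\rho(E_{23})\rho(E_{31}).\tag{4.4}$$

We shall prove that these are Weierstrass coordinates satisfying (1.1). With Theorem A, this proves Theorem B. The assertion can be checked after localisation and faithfully flat extension. So we assume that $R$ is local with infinite residue field and that $C$ has a section.

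*A Čech description.* Two linear forms with no common zero on $C$ give an affine cover $C=U\cup U'$. On $U$, choose sections $u$ of $\mathcal K^1(\mathcal O)$ and $b_\xi$ of $\mathcal K^1(L^{-1})$, the latter linear in $\xi$, with
$$\delta u=\alpha,\qquad\delta b_\xi=\beta_\xi+\xi\wedge u.$$
Choose $u'$ and $b'_\xi$ on $U'$ in the same way.

On $U\cap U'$ we have $u-u'=\delta\varepsilon$, where $\varepsilon$ now denotes a Čech representative of $\varepsilon_F$. The cochain $\varepsilon\xi+b_\xi-b'_\xi$ is closed. So it equals $\delta\tilde\xi$ for a unique $\tilde\xi\in\Gamma(U\cap U',L^{-1})$. Explicitly,
$$\tilde\xi g=\xi(g)\varepsilon+b_\xi(g)-b'_\xi(g)\qquad(g\in V).\tag{4.5}$$
By Serre duality, $\xi\mapsto\tilde\xi$ induces an isomorphism $V^*\cong H^1(L^{-1})$.

For $M=\sum h\otimes\xi$, put $b(M)=\sum b_\xi(h)$ and $b'(M)=\sum b'_\xi(h)$. If $M$ is traceless, evaluating $\delta b_\xi$ on $(h,g)$ and summing gives
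$$\sum h\,b_\xi(g)-b(M)g=\beta(M)g-u(Mg).\tag{4.6}$$
The same identity holds with primes on $b$ and $u$.

Since $P$ has no cohomology, each $f\in\Gamma(U\cap U',P)$ is uniquely a difference $[f]-[f]'$ of sections over $U$ and $U'$. We claim that
$$\rho(M)v=\sum h\,[\tilde\xi v]-b(M)v\quad\text{on }U,\tag{4.7}$$
and likewise with primes on $U'$. To see this, write $\varepsilon v=s-s'$, with $s,s'$ sections of $L\otimes P$ over $U,U'$. Put
$$\eta=uv-\delta s,\qquad\theta_\xi=\delta[\tilde\xi v]-b_\xi v-\xi s.$$
These agree on $U\cap U'$ with their primed versions, and they solve (4.3). Formula (4.7) follows.

### 4.3 Quadratic relations

**Lemma 4.2.** *For each relation $w=\sum M\otimes N$ there are $M_w\in\mathfrak{sl}_n(R)$ and $c_w\in R$, independent of $P$, such that*
$$\sum\rho(M)\rho(N)=\rho(M_w)+c_w.\tag{4.8}$$

*Proof.* Consider one term, with $M=\sum h\otimes\xi$ and $N=\sum g\otimes\psi$. Put
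$$\chi_\xi=-\sum_g b'_\xi(g)\tilde\psi-b(N)\tilde\xi.$$
Multiply formula (4.7) for $\rho(N)v$ by $\tilde\xi$. Using (4.5) and $[\tilde\psi v]=\tilde\psi v+[\tilde\psi v]'$, we obtain
$$[\tilde\xi\,\rho(N)v]=\sum_g\xi(g)\big[\varepsilon[\tilde\psi v]\big]+\sum_g b_\xi(g)[\tilde\psi v]+[\chi_\xi v].$$
By (4.7) and (4.6), it follows that on $U$
$$\begin{aligned}\rho(M)\rho(N)v={}&\sum_g\Big((Mg)\big[\varepsilon[\tilde\psi v]\big]-u(Mg)[\tilde\psi v]\Big)\\&+\sum_g(\beta(M)g)[\tilde\psi v]+\sum_hh[\chi_\xi v]+b(M)b(N)v.\end{aligned}$$
Also, (4.5) and the primed version of (4.6) give
$$\sum_g(\beta(M)g)\tilde\psi+\sum_hh\chi_\xi+b(M)b(N)=b'(M)b'(N)+\sum_gu'(Mg)\tilde\psi.$$

In both displays, the terms containing $Mg$ depend linearly on $\sum Mg\otimes\psi=MN$. They cancel when we sum over the terms of $w$. So the left side of (4.8) has the form
$$v\mapsto\sum_ih_i[\chi_iv]+mv,\qquad h_i\in V,\quad m\in\mathcal O(U),\quad\sum_ih_i\chi_i+m\in\mathcal O(U'),$$
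where $h_i$, $m$ and $\chi_i\in\Gamma(U\cap U',L^{-1})$ are independent of $P$.

Write $\chi_i=\tilde\xi_i+d_i-d_i'$, with $d_i,d_i'$ regular on $U,U'$. Absorbing $\sum h_id_i$ into $m$, we may assume that $\chi_i=\tilde\xi_i$. Put $M_w=\sum h_i\otimes\xi_i$. By (4.5),
$$\operatorname{tr}(M_w)\varepsilon+b(M_w)+m\in\mathcal O(U').$$
Since $\varepsilon$ is a basis of $H^1(\mathcal O)$, we get $\operatorname{tr}M_w=0$. Then $b(M_w)+m$ extends to a global function $c_w\in R$. Now (4.8) follows from (4.7). ∎

### 4.4 Traces

**Lemma 4.3.** *For all $M_1,M_2,M_3\in\mathfrak{sl}_n(R)$ we have $\operatorname{tr}\rho(M_1)\rho(M_2)\in\mathcal R_2$ and $\operatorname{tr}\rho(M_1)\rho(M_2)\rho(M_3)\in\mathcal R_3$.*

*Proof.* Let $k$ be the residue field, and fix a nonempty Zariski open subset of $V\otimes k$. The operators $h\otimes\xi$ with $\xi(h)=0$ and with $h$ reducing into this subset span $\mathfrak{sl}_n(R)$. Indeed, a functional $\operatorname{tr}(\Gamma\,\cdot)$ killing their reductions has $\Gamma h\in kh$ for a dense set of $h$. So $\Gamma$ is scalar and the functional is zero. Nakayama's lemma now applies.

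Use this in each argument in turn. By multilinearity, we may assume that $M_i=h_i\otimes\xi_i$ with $\xi_i(h_i)=0$, and that the $Z_i=\{h_i=0\}$ are pairwise disjoint relative Cartier divisors. Each $Z_i$ is finite and free over $R$.

By (4.5), the functions $-b(M_i)$ and $-b'(M_i)$ glue to a function $f_i$ on $Z_i$, independent of $P$. By (4.7), $\rho(M_i)v=f_iv$ on $Z_i$.

Let $p$ be a section disjoint from $Z_i$, defined after any base change. Apply the residue theorem to $(P^{-1})_{zp}\,(\rho(M_i)v)(z)/h_i(z)$, and use (2.2). This gives
$$(\rho(M_i)v)(p)=h_i(p)\operatorname*{Res}_{z\in Z_i}\frac{P_{pz}\,f_i(z)\,v(z)}{h_i(z)}.$$
So $\rho(M_i)$ factors through restriction to $Z_i$, and its composite with restriction to another $Z_j$ is given by the displayed kernel. The trace of a cyclic composite of such maps between finite free modules is the contraction of their kernels. Therefore, with $h_4=h_1$,
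$$\operatorname{tr}\rho(M_1)\rho(M_2)\rho(M_3)=\operatorname*{Res}_{z_1\in Z_1}\operatorname*{Res}_{z_2\in Z_2}\operatorname*{Res}_{z_3\in Z_3}\;Y_{z_1z_2z_3}(P)\prod_{i=1}^3\frac{f_i(z_i)h_{i+1}(z_i)}{h_i(z_i)}.$$

The $z_i$ are disjoint sections over $R'=\mathcal O(Z_1\times Z_2\times Z_3)$. By §2.3, $Y_{z_1z_2z_3}\in R'\otimes\mathcal R_3$. The trace is its image under an $R$-linear functional $R'\to R$ that is independent of $P$. So the trace lies in $\mathcal R_3$. The same argument with $X_{z_1z_2}$ treats two factors. ∎

### 4.5 Expansion at the origin

Write the completion of $J$ along the zero section as $R[[t]]$, and let $P$ be the universal bundle over $R[[t]]$. Since $\varepsilon$ generates $\operatorname{Lie}J$, we can choose $t$ so that, modulo $t^2$, sections of $P$ are pairs $(s,s')$ on $U,U'$ with $s=(1-t\varepsilon)s'$.

Each $v\in V$ lifts modulo $t^2$ to the section
$$v_t=(v-tu(v),\ v-tu'(v))$$
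of $L\otimes P$. Lift this map to an isomorphism $V[[t]]\cong\mathcal V_P$. Over $R((t))$, the operators $\rho(M)$ become matrices.

**Lemma 4.4.** *After a substitution $t\mapsto t+ct^2$, we have $\rho(M)=Mt^{-1}+r_1(M)+O(t)$, with $r_1$ as in Step 2.*

*Proof.* By Lemma 2.1(c), over $R[[t]]$ we have $H^0(P)=0$ and $tH^1(P)=0$. So $s=t[\tilde\xi v_t]$ and $s'=t[\tilde\xi v_t]'$ are defined over $R[[t]]$. Modulo $t^2$ they solve
$$s-(1-t\varepsilon)s'=t\tilde\xi v.$$
By (4.5), one solution is $s=\xi(v)+tb_\xi(v)$, $s'=\xi(v)+tb'_\xi(v)$.

Any two solutions differ by a global section of $P/t^2$. Such a section is $t$ times a constant, because the obstruction to lifting a constant $c$ is $c\varepsilon$. By bilinearity in $\xi$ and $v$, there is a matrix $T'$ with
$$t[\tilde\xi v_t]\equiv\xi(v)+tb_\xi(v)+t\,\xi(T'v)\pmod{t^2}.$$
Substituting in (4.7) and using (4.6) gives
$$t\rho(M)v_t\equiv(Mv)_t+t\big(\beta(M)+MT'\big)v\pmod{t^2}.$$

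Put $r'(M)=\beta(M)+MT'$. The coefficient of $t^{-1}$ in (4.8) gives $M_w=\partial r'(w)$, so $\partial r'(w)$ is traceless. Since $\sum MN=0$, this says that
$$\operatorname{tr}\Big(T'\sum NM\Big)=-\sum\operatorname{tr}\big(M\beta(N)+N\beta(M)\big).$$
Let $i,j,k$ be distinct. The relations $E_{kj}\otimes E_{ik}$ and $E_{ki}\otimes E_{ik}-E_{kj}\otimes E_{jk}$ give
$$T'_{ji}=\Theta_{ki}^{kj},\qquad T'_{ii}-T'_{jj}=\Theta_{ki}^{ki}-\Theta_{kj}^{kj}.$$
By (3.2), $T'-T$ is scalar. A substitution $t\mapsto t+ct^2$ removes this scalar. ∎

*End of the proof of Theorem B.* Write $\rho(M)=\sum_{k\ge0}\rho_k(M)t^{k-1}$, so that $\rho_0=r_0$ and $\rho_1=r_1$.

Conjugate by $1+\Gamma t^k$ and substitute $t\mapsto t-ct^{k+1}$. This leaves $\rho_j$ unchanged for $j<k$, and adds $[\Gamma,M]+cM$ to $\rho_k(M)$. So we can choose the basis of $\mathcal V_P$ and the parameter $t$ to make $\rho_2,\dots,\rho_6$ normalised.

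Since $M_w=\partial r_1(w)$, the coefficient of $t^{k-2}$ in (4.8) is equation (3.3) for the $\rho_j$. As $\Psi$ is a left inverse, induction gives $\rho_k=r_k$ for $k\le6$. Hence the functions (4.4) satisfy
$$t^2X\equiv t^2\hat X,\qquad t^3Y\equiv t^3\hat Y\pmod{t^7}.$$

By Lemma 4.3, $X\in\mathcal R_2$ and $Y\in\mathcal R_3$. Their leading terms are $t^{-2}$ and $t^{-3}$, so they are Weierstrass coordinates. The coefficients of their equation are determined by the expansions exactly as in Step 4. So that equation is (1.1). ∎

## 5. Proof of Theorem C

### 5.1 Smooth models and the Weierstrass family

Let $\mathbb Z[a]=\mathbb Z[a_1,a_2,a_3,a_4,a_6]$ be a polynomial ring. Let $G_1$ be the group of substitutions $X\mapsto X+r$, $Y\mapsto Y+sX+s'$ acting on Weierstrass equations.

**Lemma 5.1.** *For smooth models $F,F'$ over an algebraically closed field $K$, the following are equivalent:*

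(a) *$F$ and $F'$ lie in the same $G_n(K)$-orbit;*

(b) *$(\mathrm{Pic}^0C_F,\varepsilon_F)\cong(\mathrm{Pic}^0C_{F'},\varepsilon_{F'})$ as elliptic curves with a tangent vector at the origin;*

(c) *$a(F)$ and $a(F')$ lie in the same $G_1(K)$-orbit.*

*Proof.* By §4.5, $\varepsilon_F$ is, up to sign, the tangent vector dual to $d(X/Y)$. Signs do not matter, because $[-1]$ is an automorphism. So (b) and (c) are equivalent. The last assertion of Lemma 4.1 shows that (a) implies (b).

Assume (b), and choose an isomorphism of curves inducing the given isomorphism of Jacobians. Translations act trivially on $\mathrm{Pic}^0$, and transitively on the classes of line bundles of degree $n$. So we may assume that the isomorphism matches the hyperplane bundles. It is then induced by an element of $\mathrm{SL}_n(K)$.

We may therefore assume that $C_F=C_{F'}$ and $\varepsilon_F=\varepsilon_{F'}$. By uniqueness of minimal resolutions, there is an isomorphism $F\cong F'$ that is the identity on $K[x]$. It is given by constant matrices. By Lemma 4.1 it is the identity on the last module. This proves (a). ∎

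Let $E$ be the universal Weierstrass curve over $\mathbb Z[a]$, and consider the ring $\bigoplus_dH^0(E,\mathcal O(nd\cdot0))$. It is flat over $\mathbb Z[a]$, and pole orders show that it is generated in degree one. Each fibre is Gorenstein with $h$-vector $(1,n-2,1)$. Self-duality then forces the minimal resolution of each fibre to have the shape in §1.2.

Consequently the successive syzygy modules over $\mathbb Z[a]$ are flat, and each is generated by its lowest graded piece. These pieces are projective over $\mathbb Z[a]$, and hence free by the Quillen–Suslin theorem. We obtain a nondegenerate model $\Phi(a)$ over $\mathbb Z[a]$ that defines $E$.

The differential at the origin of the Abel map $E^{\rm sm}\to\mathrm{Pic}^0E$ is, up to sign, the connecting isomorphism $\mathcal O(0)|_0\to H^1(\mathcal O_E)$. The units of $\mathbb Z[a]$ are $\pm1$. So $\varepsilon_\Phi$ corresponds, up to sign, to the standard tangent vector of $E$. By Lemma 5.1 and its proof,
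$$a(\Phi(a))\sim_{G_1}a,\qquad\Phi(a(F))\sim_{G_n}F\tag{5.1}$$
for all geometric points $a$ with $\Delta(a)\neq0$ and all smooth models $F$ over an algebraically closed field.

In particular, $\mathcal X_n$ is the closure of the image of $G_n\times\operatorname{Spec}\mathbb Z[a]$. So it is integral, flat over $\mathbb Z$ and $G_n$-stable.

The smooth models form an open subset of $\mathcal X_n$. Indeed, a graded complex is exact if and only if it is exact at the origin, exactness on fibres is an open condition [EGA, 12.3.3], and so is smoothness in a proper flat family.

### 5.2 Smooth models have closed orbits

We use Mumford's theorem [M, Theorem 4.15]: a smooth curve of genus $g\ge1$, embedded by a complete linear system of degree at least $2g+1$, is Chow stable. In particular, its Chow form has no limit under any nontrivial one-parameter subgroup of $\mathrm{SL}_n$.

**Lemma 5.2.** *The $G_n(K)$-orbit of a smooth model $F$ is closed.*

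*Proof.* We first express the Chow form as a polynomial in $F$. For $f,g\in V$, let $B(f,g)\in V\otimes V$ be the matrix with $(k,l)$ entry $\sum f_ig_jB_{ij}^{kl}$. Put
$$D_F(f,g)=\det\begin{pmatrix}B(f,g)&f&g\\f^{T}&0&0\\g^{T}&0&0\end{pmatrix}.$$
This is a polynomial in $F,f,g$, of bidegree $(n,n)$ in $(f,g)$. For independent $f,g$, put $\bar V=V/\langle f,g\rangle$. Then $D_F(f,g)$ is the determinant of the image $\bar B$ of $B(f,g)$ in $\bar V\otimes\bar V$, taken with respect to the induced volume form.

Suppose $f,g$ have no common zero on $C_F$. Then $\bar A=A/(f,g)$ has Hilbert function $(1,n-2,1)$. On the cover $\{f\ne0\}\cup\{g\ne0\}$ we may take $u=\alpha(f,\cdot)/f$ and $u'=\alpha(g,\cdot)/g$. This gives $\varepsilon_F=\alpha(f,g)/(fg)$. So $\alpha(f,g)$ is a basis of $\bar A_2$, determined by $\varepsilon_F$.

For $\xi\in\bar V^*$, evaluate $\delta\beta_\xi=\xi\wedge\alpha$ on $(f,g,v)$. We obtain
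$$v\,\beta_\xi(f,g)=\xi(v)\,\alpha(f,g)\quad\text{in }\bar A_2.$$
Thus $\bar B$ is the inverse of the multiplication pairing $\bar V\times\bar V\to\bar A_2\cong K$.

This has two consequences. First, $D_F$ depends only on $(A,\varepsilon_F)$, so the map $F\mapsto D_F$ is $G_n$-equivariant on smooth models. Second, $D_F$ vanishes only where the Chow form of $C_F$ does. The Chow form is irreducible of bidegree $(n,n)$, so $D_F$ is a nonzero scalar multiple of it.

Now let $\lambda$ be a one-parameter subgroup of $G_n$ such that $\lim_{s\to0}\lambda(s)F$ exists. Then $\lambda(s)D_F$ also has a limit. By Mumford's theorem, the $\mathrm{SL}_n$-component of $\lambda$ is trivial.

Let $U_i$ be the span of the basis of the $i$th module of $F$. Then $\lambda$ grades each $U_i$, with $U_0$ and $U_{n-2}$ of weight zero. The existence of the limit means that no $\phi_i$ lowers weights. Each $\phi_i$ is injective on $U_i$, since $F$ is a minimal resolution. By induction from $U_0$, all weights are $\le0$. The dual complex is also a minimal resolution, since $A$ is Cohen–Macaulay. By induction from $U_{n-2}$, all weights are $\ge0$.

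So $\lambda$ is trivial. By the Hilbert–Mumford criterion [GIT, Theorem 2.1], the orbit is closed. ∎

### 5.3 End of the proof

The invariants of Weierstrass equations are known. By [D, Proposition 6.1],
$$\mathbb Z[a]^{G_1}=\mathbb Z[c_4,c_6,\Delta]/(c_4^3-c_6^2-1728\Delta).$$
By [F1, Lemmas 4.9 and 10.1], $K[a]^{G_1}$ is the polynomial ring listed in Theorem C(2).

*Proof of (1).* The smooth models over $\overline{\mathbb Q}$ are dense in the integral scheme $\mathcal X_n$. By Lemma 5.1 and (5.1), the maps $f\mapsto f(a(F))$ and $I\mapsto I(\Phi(a))$ are therefore mutually inverse isomorphisms between $\mathbb Z[a]^{G_1}$ and $\mathbb Z[\mathcal X_n]^{G_n}$.

For the other two parts we use Seshadri's theorem [S, Theorem 3]. Let a reductive group scheme over $\mathbb Z$ act linearly on an affine space, and let $\mathcal X$ be a stable closed subscheme. The theorem says that two $K$-points of $\mathcal X$ on which all invariants in $\mathbb Z[\mathcal X]$ agree have intersecting orbit closures. Together with (1), this gives:

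$(*)$ *For every $F\in\mathcal X_n(K)$, the orbit closures of $F$ and $\Phi(a(F))$ meet.*

*Proof of (2).* Let $I$ be an invariant polynomial function on $\mathcal X_n(K)$. By Lemma 5.1 and (5.1), $f=I\circ\Phi$ lies in $K[a]^{G_1}$. By $(*)$, $I(F)=f(a(F))$ for all $F$. So $I$ is a polynomial in the stated generators.

These generators are invariant functions. For $c_4,c_6,\Delta$ this is part (1). For the others, use $a_1^4=c_4$ in characteristic 2 and $b_2^3=-c_6$ in characteristic 3. Restricting along $\Phi$ shows that each stated pair is algebraically independent.

*Proof of (3).* If $F$ is smooth, then $\Delta(F)\ne0$ by Theorems A and B. Conversely, suppose $\Delta(F)\ne0$. Then $\Phi(a(F))$ is smooth, so its orbit is closed by Lemma 5.2. By $(*)$, it lies in the orbit closure of $F$. The smooth locus is open and $G_n$-stable, so $F$ is smooth. ∎

**Remark.** For $n=3,4,5$, the models of [F1] give points of $\mathcal X_n$ through the complexes of [F1, §5.2], and our $c_4,c_6,\Delta$ restrict to Fisher's. Indeed, the restrictions of $c_4$ and $c_6$ are constant multiples of his, by weight. Both pairs give the Jacobian of the generic model, so the constants are $u^4$ and $u^6$ for some $u\in\mathbb Q^\times$. Both discriminants are integral and nonzero modulo every prime, so $u=\pm1$.
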